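\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}
\title{Milnor invariants and free cumulants of the HOMFLYPT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Yasuhara proved that, when the Milnor invariants of a link vanish up to length $k$, those of length $3$ to $2k+1$ are determined by the HOMFLYPT polynomials of band sums of its components. We give a short proof by skein theory. The free cumulants of these polynomials satisfy the same crossing change formula as Milnor invariants, and so have Milnor invariants as their leading coefficients. This holds for every link. The Meilhan--Yasuhara formula follows by expanding a logarithm.
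\end{abstract}
\maketitle

\section{Introduction}

Let $L=L_1\cup\dots\cup L_n$ be an ordered, oriented link in $S^3$. To each sequence $I$ of indices, Milnor \cite{M1,M2} attached a residue class $\ov\mu_L(I)$ modulo an integer $\Delta_L(I)$, which is the greatest common divisor of certain shorter invariants. When the indices are distinct, $\ov\mu_L(I)$ is called a \emph{link-homotopy} invariant. The definitions are recalled in Section~\ref{sec:milnor}.

For a knot $K$, let $P_0(K)=P_0(K;t)$ be the coefficient of $z^0$ in the HOMFLYPT polynomial. A superscript $(m)$ will denote the $m$th derivative at $t=1$.

Let $I=i_1\dots i_r$ be a sequence of distinct indices. An \emph{$I$-fusion disk} is an embedded oriented $2r$-gon $B_I$ that meets $L$ exactly in $r$ alternate edges $p_1,\dots,p_r$, listed in their order along $\partial B_I$, where $p_j$ lies on $L_{i_j}$ and is oriented against it. A subsequence $J$ of $I$ then gives a knot $L_J$: in $\partial B_I$, replace $p_j$ by the complementary arc of $L_{i_j}$ whenever $i_j$ occurs in $J$. We write $J<I$ for subsequences, including $\emptyset$ and $I$, and $|J|$ for the length.

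Our purpose is to give a simple proof of the following result.

\begin{theorem}[Meilhan--Yasuhara {\cite[Thm.~1.1]{MY}}]\label{thm:main}
Suppose that the link-homotopy Milnor invariants of $L$ of length at most $k$ are zero. Let $I$ consist of $m+1$ distinct indices, where $3\le m+1\le 2k+1$. Then every $I$-fusion disk satisfies
\[
\ov\mu_L(I)\equiv\frac{-1}{m!\,2^m}\sum_{J<I}(-1)^{|J|}\bigl(\log P_0(L_J)\bigr)^{(m)}\pmod{\Delta_L(I)}.
\]
\end{theorem}

We deduce it from a formula that needs no vanishing assumption. Let $\lk(J)$ be the sum of the linking numbers of all pairs of components occurring in $J$, and let $\NC(J)$ be the set of noncrossing partitions of $J$. The equations
\begin{equation}\label{eq:intro}
t^{-2\lk(J)}P_0(L_J)=\sum_{\pi\in \NC(J)}\ \prod_{V\in\pi}\kappa_V\qquad(\emptyset\ne J<I)
\end{equation}
recursively define Laurent polynomials $\kappa_J$, the \emph{free cumulants} of the left-hand sides. Throughout the paper we put $h=1-t^2$.

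\begin{theorem}\label{thm:free}
For any link $L$, any sequence $I$ of $m+1\ge2$ distinct indices and any $I$-fusion disk, we have $\kappa_I=c\,h^m+O(h^{m+1})$, where $c$ is an integer congruent to $\ov\mu_L(I)$ modulo $\Delta_L(I)$.
\end{theorem}

The same method gives the version of Theorem~\ref{thm:main} without logarithms.

\begin{theorem}[{\cite[Thm.~1.2]{MY}}]\label{thm:first}
Suppose that the link-homotopy Milnor invariants of $L$ of length at most $k$ are zero, where $k\ge2$. Let $I$ consist of $k+1$ distinct indices. Then every $I$-fusion disk satisfies
\[
\ov\mu_L(I)=\frac{-1}{k!\,2^k}\sum_{J<I}(-1)^{|J|}P_0^{(k)}(L_J).
\]
\end{theorem}

Sequences with repetitions are handled by cabling, as in \cite{MY}; see Remark~\ref{rem:cable}.

The case of length three goes back to Polyak \cite{P1}. The proof in \cite{MY} uses Habiro's claspers \cite{H}, a link-homotopy normal form for string links, and computations of $P_0$ for planar and non-planar tree surgeries. Clasper calculus is also the method of Kotorii and Yasuhara \cite{KY}, who found correction terms for length $2k+2$, and of Kotorii \cite{Ko}, who treated string links. The proof below uses none of these tools and no theory of finite type invariants. It consists of two crossing change formulas, one induction on the number of strings, and a count of powers of $h$. Apart from the definition of Milnor invariants, it quotes only the basic properties of $P_0$ listed in Section~\ref{sec:homfly}.

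Several ingredients come from earlier work. The crossing change formula for Milnor invariants, Lemma~\ref{lem:mu}, is a variant of Polyak's \cite[Thm.~3.1]{P2}, and its proof follows his. Reading these invariants from unipotent matrices is a standard device; see for instance \cite{Mu}. Free cumulants are due to Speicher \cite{Sp}. They suggest themselves here because the skein relation for $P_0$ has the shape of the Makeenko--Migdal equation \cite{MM} of large $N$ gauge theory. Ordinary cumulants of HOMFLYPT polynomials of sublinks were studied by Labastida and Mari\~no \cite{LaM}. As far as we know, Lemma~\ref{lem:kappa} and Theorem~\ref{thm:free} are new.

Section~\ref{sec:tangles} fixes notation for tangles and partitions. Sections~\ref{sec:homfly} and~\ref{sec:milnor} establish the two crossing change formulas and compare them. Theorems~\ref{thm:free} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:first} in Section~\ref{sec:first}. We end with an example.

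\begin{convention}
The sign of $\ov\mu_L(I)$ depends on the order in which loops are multiplied, which is not stated explicitly in \cite{MY}. We multiply them like maps, so that $ab$ means $b$ followed by $a$. The formulas then hold exactly as printed in \cite{MY}. With the opposite order, the numerator $-1$ in Theorem~\ref{thm:main} must be replaced by $(-1)^m$, and likewise in Theorem~\ref{thm:first}. This is proved in Remark~\ref{rem:sign}, and agrees with the sign in \cite[Thm.~1.1]{Ko}.
\end{convention}

\section{Tangles and noncrossing partitions}\label{sec:tangles}

\subsection{Tangles}
Write $[n]=\{1,\dots,n\}$.

\begin{definition}
An \emph{$n$-tangle} is a diagram $T=(T_1,\dots,T_n)$ of $n$ oriented arcs in a disk $D$, where $T_j$ runs from $a_j$ to $b_j$, and the points $a_1,b_1,\dots,a_n,b_n$ lie on $\partial D$ in this cyclic order. Its \emph{knot closure} $K(T)$ is the knot diagram obtained by joining each $b_j$ to $a_{j+1}$ along $\partial D$, with $a_{n+1}=a_1$. Joining each $b_j$ back to $a_j$ instead gives its \emph{link closure}.
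\end{definition}

For a nonempty set $J\subset[n]$, the strings indexed by $J$, in their induced order, form a tangle $T_J$.

Let $T^+$ and $T^-$ be $n$-tangles that differ only at one crossing between the $i$th and $n$th strings, $i<n$, which is positive in $T^+$ and negative in $T^-$. The oriented smoothing of this crossing replaces these two strings by an arc $\alpha$ from $a_i$ to $b_n$ and an arc $\beta$ from $a_n$ to $b_i$. We obtain two smaller tangles
\[
T'=(T_1,\dots,T_{i-1},\alpha),\qquad T''=(T_{i+1},\dots,T_{n-1},\beta).
\]
We give $\alpha$ the index $i$ and $\beta$ the index $n$, and call $(T^+,T^-,T',T'')$ a \emph{skein quadruple}. Smoothing the same crossing in $K(T^\pm)$ gives a link diagram whose two components are $K(T')$ and $K(T'')$.

\subsection{Noncrossing partitions}
Two disjoint subsets of an ordered set \emph{cross} if there are $p<q<r<s$ with $p,r$ in one and $q,s$ in the other. A partition is \emph{noncrossing} if no two of its blocks cross.

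\begin{lemma}\label{lem:nc}
Let $1\le i<n$. Merging the block of $i$ with the block of $n$ is a bijection from $\NC([i])\times\NC([n]\setminus[i])$ to the set of $\pi\in\NC([n])$ in which $i$ and $n$ share a block.
\end{lemma}

\begin{proof}
If $i$ and $n$ share a block of $\pi\in \NC([n])$, no other block can meet both $[i]$ and its complement. So $\pi$ is obtained by merging its two restrictions, which are noncrossing.

Conversely, a block $V$ containing the largest element crosses a block $W$ if and only if some element of $V$ lies between two elements of $W$. Apply this criterion to the block of $i$ in $[i]$, to the block of $n$ in $[n]\setminus[i]$, and to their union in $[n]$. It shows that merging creates no crossing.
\end{proof}

\section{The HOMFLYPT polynomial}\label{sec:homfly}

The HOMFLYPT polynomial equals $1$ on the unknot and satisfies
\[
t^{-1}P(L_+)-tP(L_-)=zP(L_0).
\]
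We use the following standard facts \cite{LM}. For a knot, $P_0$ belongs to $\Z[t^{\pm2}]$, takes the value $1$ at $t=1$, and is multiplicative under connected sum. For a two-component link $K'\cup K''$ with linking number $\ell$, the coefficient of $z^{-1}$ is $t^{2\ell}(t^{-1}-t)P_0(K')P_0(K'')$ \cite[Prop.~22]{LM}.

We expand Laurent polynomials at $t=1$ in powers of $h=1-t^2$. Thus $\Z[t^{\pm1}]\subset\Q[[h]]$ and $\Z[t^{\pm2}]\subset\Z[[h]]$, and $t^{-1}-t=h+O(h^2)$.

For a tangle $T$, let $w(T)$ be the sum of the signs of all its crossings, and set
\[
M(T)=t^{-w(T)}P_0(K(T)).
\]
Consider a skein quadruple, and let $\ell$ be the linking number of $K(T')$ and $K(T'')$. Then $w(T^\pm)=w(T')+w(T'')+2\ell\pm1$. Taking the coefficient of $z^0$ in the skein relation and multiplying by $t^{-w(T')-w(T'')-2\ell}$, we get
\begin{equation}\label{eq:M}
M(T^+)-M(T^-)=(t^{-1}-t)\,M(T')M(T'').
\end{equation}
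Define $\kappa(T)\in\Z[t^{\pm1}]$, by induction on the number $n$ of strings, through
\begin{equation}\label{eq:kappa}
M(T)=\sum_{\pi\in\NC([n])}\ \prod_{V\in\pi}\kappa(T_V).
\end{equation}
The partition with one block contributes $\kappa(T)$ itself.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item If $n\ge2$ and $T_n$ passes over the other strings wherever it crosses them, then $\kappa(T)=0$.
\item For every skein quadruple,
\[
\kappa(T^+)-\kappa(T^-)=(t^{-1}-t)\,\kappa(T')\kappa(T'').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $n$.

(1) The string $T_n$ lies above the others and has adjacent endpoints. Hence $K(T)$ is the connected sum of $K(T_{[n-1]})$ and $K(T_n)$. The signs of the crossings of $T_n$ with the other strings add up to zero, since its linking numbers in the link closure vanish. Therefore $M(T)=M(T_{[n-1]})\kappa(T_n)$. This is exactly the contribution to \eqref{eq:kappa} of the partitions having $\{n\}$ as a block. By induction, every remaining term other than $\kappa(T)$ is zero. So $\kappa(T)=0$.

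(2) Expand both sides of \eqref{eq:M} by \eqref{eq:kappa}. On the left, a partition that separates $i$ from $n$ contributes nothing, because none of its blocks sees the changed crossing. By Lemma~\ref{lem:nc}, the other partitions correspond bijectively to the terms on the right. Let $\pi$ be one of them, let $V$ be its block containing $i$ and $n$, and put $V'=V\cap[i]$ and $V''=V\setminus[i]$. The two corresponding terms are
\[
\kappa(T^+_V)-\kappa(T^-_V)\qquad\text{and}\qquad(t^{-1}-t)\,\kappa(T'_{V'})\kappa(T''_{V''}),
\]
each multiplied by the product of $\kappa(T^+_W)$ over the other blocks $W$ of $\pi$. They are equal by induction if $V\ne[n]$. Hence they are also equal for $V=[n]$.
\end{proof}

\section{Milnor invariants}\label{sec:milnor}

\subsection{Definition}
View an $n$-tangle $T$ as a union of arcs in a ball. Let $G(T)$ be the fundamental group of its complement, based above the diagram, with its Wirtinger generators. Suppose that a path $\gamma$ in the diagram passes successively under arcs with generators $x_1,\dots,x_r$, at crossings with signs $\varepsilon_1,\dots,\varepsilon_r$. Its \emph{word} is $x_r^{\varepsilon_r}\cdots x_1^{\varepsilon_1}$. Let $\lambda_j$ be the word of $T_j$, and let $m_j$ be the generator at its terminal point $b_j$. By the Wirtinger relations, the generator at any point of $T_j$ is $g^{-1}m_jg$, where $g$ is the word of the part of $T_j$ after that point.

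The complement of $T$ has $H_2=0$, and its first homology has basis $m_1,\dots,m_n$. By Stallings' theorem \cite{St}, $G(T)$ therefore has the same lower central quotients as the free group on the $m_j$; see also \cite{HL}. Thus $m_j\mapsto1+X_j$ defines a homomorphism $E$, the \emph{Magnus expansion}, from $G(T)$ to the units of $\Z\langle\langle X_1,\dots,X_n\rangle\rangle$. For distinct indices $j_1,\dots,j_r,j$ with $r\ge1$, let $\mu_T(j_1\dots j_rj)$ be the coefficient of $X_{j_1}\cdots X_{j_r}$ in $E(\lambda_j)$.

Deleting the string $T_j$ kills its generators and has the effect of setting $X_j=0$. Consequently:
\begin{itemize}
\item[($*$)] the coefficient of a monomial in the expansion of the word of a path can be computed after deleting any strings whose variables do not occur in that monomial.
\end{itemize}
In particular, $\mu_T(J)$ depends only on the strings occurring in $J$.

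In the link closure $L$ of $T$, the elements $m_j$ and $\lambda_j$ become a meridian and a parallel of $L_j$. The framing of the parallel is irrelevant for distinct indices. So Milnor's definition \cite{M2} reads as follows. The integer $\Delta_L(I)$ is the greatest common divisor of the $\mu_T(J)$, where $J$ runs over the cyclic permutations of the proper subsequences of $I$ of length at least two, and $\ov\mu_L(I)$ is the class of $\mu_T(I)$ modulo $\Delta_L(I)$.

\begin{remark}\label{rem:sign}
Multiplying loops in the opposite order reverses all words, and so replaces $\mu_T(j_1\dots j_rj)$ by $\mu_T(j_r\dots j_1j)$. The latter is $(-1)^r$ times the coefficient of $X_{j_1}\cdots X_{j_r}$ in $E(\lambda_j^{-1})$. Since $E(\lambda_j)E(\lambda_j^{-1})=1$, it equals $(-1)^{r-1}\mu_T(j_1\dots j_rj)$ plus an integer combination of the $\mu_T(j_1\dots j_sj)$ with $1\le s<r$. Hence the change of convention preserves $\Delta_L(I)$ and multiplies $\ov\mu_L(I)$ by $(-1)^{|I|}$.
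\end{remark}

\subsection{Crossing changes}
For an $n$-tangle $T$, let $\nu(T)$ be the coefficient of $X_1\cdots X_{n-1}$ in $E(\lambda_n)$. Thus $\nu(T)=\mu_T(12\dots n)$ for $n\ge2$, and $\nu(T)=1$ for $n=1$.

Call an integer $d\ge0$ \emph{admissible} for $T$ if it divides $\mu_T(p,p+1,\dots,q)$ whenever $1\le p<q<n$. This condition does not involve the last string. So, in a skein quadruple, an integer admissible for $T^+$ or $T^-$ is admissible for all four tangles. Congruence modulo $0$ means equality.

\begin{lemma}[cf.\ \cite{P2}]\label{lem:mu}
If $d$ is admissible for $T^\pm$ in a skein quadruple, then
\[
\nu(T^+)-\nu(T^-)\equiv\nu(T')\,\nu(T'')\pmod d.
\]
\end{lemma}

\begin{proof}
By ($*$), we may read all words in the group $G$ of $(T_1,\dots,T_{n-1})$, which is the same for $T^+$ and $T^-$. Let $N_j$ be the $n\times n$ matrix whose only nonzero entry is a $1$ in position $(j,j+1)$. Substituting $N_j$ for $X_j$ in $E$ gives a representation $\rho$ of $G$ by upper triangular matrices. For $p\le q$, the entry $\rho(y)_{pq}$ is the coefficient of $X_p\cdots X_{q-1}$ in $E(y)$.

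Let $f$ and $g$ be the words of $T_i$ before and after the distinguished crossing, and let $u$ and $v$ be those of $T_n$. Then $\lambda_i=gf$, and the words of $\alpha$ and $\beta$ are $vf$ and $gu$. The generator of $T_i$ at the crossing is $x=g^{-1}m_ig$.

The words of the last strings of $T^+$ and $T^-$ are either $vxu$ and $vu$, or $vu$ and $vx^{-1}u$. Since $\rho(x)^{\pm1}=1\pm\rho(g)^{-1}N_i\rho(g)$, in both cases the difference of their images under $\rho$ is
\[
\rho(v)\,\rho(g)^{-1}N_i\,\rho(g)\,\rho(u).
\]
The entries above the diagonal in the $i$th column of $\rho(\lambda_i)$ are the numbers $\mu_{T^\pm}(p,\dots,i)$, which are divisible by $d$. Hence $N_i\equiv\rho(gf)N_i$ modulo $d$, and the difference is congruent to $\rho(vf)N_i\rho(gu)$. The $(1,n)$ entry of this matrix is $\rho(vf)_{1,i}\,\rho(gu)_{i+1,n}$, which is $\nu(T')\nu(T'')$ by ($*$).
\end{proof}

Lemmas~\ref{lem:kappa} and~\ref{lem:mu} give the same recursion. This yields the key step.

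\begin{proposition}\label{prop:key}
For every $n$-tangle $T$ there is an integer $c(T)$ such that
\[
\kappa(T)=c(T)\,h^{n-1}+O(h^n).
\]
Moreover, $c(T)\equiv\nu(T)\pmod d$ for every admissible $d$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, we have $\kappa(T)=M(T)=1+O(h)$ and $\nu(T)=1$.

Let $n\ge2$. If $T_n$ never passes under another string, then $\kappa(T)=0$ by Lemma~\ref{lem:kappa}(1), and $\nu(T)=0$ by ($*$). Any $n$-tangle is reached from such a one by changing crossings between the last string and the others. At each change, $T'$ and $T''$ have $i<n$ and $n-i<n$ strings, so Lemma~\ref{lem:kappa}(2) and the induction hypothesis give
\[
\kappa(T^+)-\kappa(T^-)=c(T')c(T'')\,h^{n-1}+O(h^n).
\]
By the induction hypothesis and Lemma~\ref{lem:mu},
\[
c(T')c(T'')\equiv\nu(T')\nu(T'')\equiv\nu(T^+)-\nu(T^-)\pmod d.
\]
So both assertions are preserved by each change.
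\end{proof}

\section{Proofs of Theorems~\ref{thm:free} and~\ref{thm:main}}\label{sec:proof}

Discard the components not occurring in $I$ and renumber the others, so that $I=12\dots n$ with $n=m+1$. We identify subsequences of $I$ with subsets of $[n]$, and write $\Delta=\Delta_L(I)$.

\subsection{Proof of Theorem~\ref{thm:free}}\label{sec:free}
Thicken $B_I$ to a ball that meets $L$ only in the edges $p_j$. The rest of $L$ consists of $n$ arcs in the complementary ball, with endpoints at the vertices of $B_I$. Project them to a disk $D$ with $\partial D=\partial B_I$. This gives an $n$-tangle $T$ whose link closure is $L$, and such that $K(T_J)$ represents $L_J$ for all nonempty $J$.

Add kinks so that the self-crossings of each string have total sign zero. Then $w(T_J)=2\lk(J)$, so $M(T_J)$ is the left-hand side of \eqref{eq:intro}, and $\kappa_J=\kappa(T_J)$. Since $\Delta$ is admissible for $T$, Theorem~\ref{thm:free} follows from Proposition~\ref{prop:key}.\qed

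\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
Replacing $k$ by $\min(k,m)$, we may assume that $1\le k\le m\le2k$. Keep the tangle $T$ of Section~\ref{sec:free}. By induction on the length, the hypothesis gives $\mu_T(J)=0$ for all sequences $J$ of at most $k$ distinct indices.

For nonempty $V\subset[n]$, put $y_V=\kappa_V$ if $|V|\ge2$, and $y_V=\kappa_V-1$ if $|V|=1$. By \eqref{eq:intro}, each $y_V$ lies in $\Z[t^{\pm2}]\subset\Z[[h]]$. Call $V$ \emph{small} if $|V|\le k$ and \emph{large} otherwise, and set
\[
e(V)=\begin{cases}|V|&\text{if $V$ is small,}\\ |V|-1&\text{if $V$ is large.}\end{cases}
\]
Note that $e(V)\ge1$. We have:
\begin{itemize}
\item[(a)] $y_V\in h^{e(V)}\Z[[h]]$ for every $V$;
\item[(b)] if $V$ is large and $V\ne[n]$, the coefficient of $h^{e(V)}$ in $y_V$ is divisible by $\Delta$;
\item[(c)] the coefficient of $h^m$ in $y_{[n]}$ is congruent to $\ov\mu_L(I)$ modulo $\Delta$.
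\end{itemize}
Indeed, for a singleton, (a) says that $P_0$ equals $1$ at $t=1$. The other cases are Proposition~\ref{prop:key} for $T_V$, with $d=0$ if $V$ is small and $d=\Delta$ if $V$ is large.

Introduce a variable $Y_V$ for each nonempty $V\subset[n]$, and let
\[
F=\sum_{\mathcal F}\ \prod_{V\in\mathcal F}Y_V,
\]
where $\mathcal F$ runs over the families of disjoint nonempty subsets of $[n]$, no two of which cross. The empty family contributes $1$. Singletons cross nothing, so \eqref{eq:intro} can be restated as follows:
\begin{equation}\label{eq:F}
t^{-2\lk(J)}P_0(L_J)=F\quad\text{at}\quad Y_V=\begin{cases}y_V&\text{if }V\subset J,\\0&\text{otherwise.}\end{cases}
\end{equation}
This also holds for $J=\emptyset$.

Take logarithms in \eqref{eq:F}, multiply by $(-1)^{n-|J|}$ and sum over $J$. For a set $S\subset[n]$, the sum of $(-1)^{n-|J|}$ over all $J\supset S$ is $1$ if $S=[n]$ and $0$ otherwise. So the linking numbers disappear, because $n\ge3$. For the same reason, a monomial $Y_{V_1}\cdots Y_{V_r}$ of the power series $\log F$ survives exactly when the $V_j$ cover $[n]$. Thus
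\begin{equation}\label{eq:cover}
\sum_{J<I}(-1)^{n-|J|}\log P_0(L_J)=\sum a_{V_1,\dots,V_r}\,y_{V_1}\cdots y_{V_r}.
\end{equation}
Here the right-hand sum is over unordered covers of $[n]$, with repetitions allowed, and $a_{V_1,\dots,V_r}\in\Q$ is the coefficient of $Y_{V_1}\cdots Y_{V_r}$ in $\log F$.

Every cover satisfies
\begin{equation}\label{eq:count}
e(V_1)+\dots+e(V_r)\ge m.
\end{equation}
Indeed, the sum is at least $n$ if no $V_j$ is large, at least $n-1=m$ if exactly one is large, and at least $2k\ge m$ if two or more are large. By (a), the series \eqref{eq:cover} is therefore $O(h^m)$, and only covers with equality in \eqref{eq:count} contribute to the coefficient of $h^m$.

One such cover consists of $[n]$ alone, and $a_{[n]}=1$. Consider any other. It is minimal, since removing a redundant member would violate \eqref{eq:count}. So its members are distinct proper subsets of $[n]$. At least one of them is large, since otherwise the sum would be at least $n$. By (a) and (b), the coefficient of $h^m$ in $y_{V_1}\cdots y_{V_r}$ is a multiple of $\Delta$. Moreover, $a_{V_1,\dots,V_r}$ is an integer: as the $V_j$ are distinct, it is the coefficient of $Y_{V_2}\cdots Y_{V_r}$ in
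\[
\frac{\partial\log F}{\partial Y_{V_1}}=F^{-1}\frac{\partial F}{\partial Y_{V_1}},
\]
and $F$ has integer coefficients and constant term $1$.

By (c), it follows that \eqref{eq:cover} equals $C h^m+O(h^{m+1})$ for an integer $C\equiv\ov\mu_L(I)\pmod\Delta$. Since $h=-2(t-1)+O((t-1)^2)$, differentiating $m$ times at $t=1$ gives
\[
\sum_{J<I}(-1)^{|J|}\bigl(\log P_0(L_J)\bigr)^{(m)}=(-1)^{m+1}(-2)^m\,m!\,C=-m!\,2^m\,C.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{First non-vanishing Milnor invariants}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We use Section~\ref{sec:mainproof} with $m=k$. Now $\Delta=0$, all linking numbers vanish, and every proper subset of $[n]$ is small. Taking the alternating sum of \eqref{eq:F} itself gives
\[
\sum_{J<I}(-1)^{n-|J|}P_0(L_J)=\sum_{\pi\in\NC([n])}\ \prod_{V\in\pi}y_V .
\]
By (a), a partition with more than one block contributes $O(h^{k+1})$. By (c), the sum is therefore $\ov\mu_L(I)h^k+O(h^{k+1})$. Differentiate $k$ times at $t=1$, as above.
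\end{proof}

\begin{remark}\label{rem:cable}
Let $I=i_1\dots i_{m+1}$ be a sequence in which repetitions are allowed. Form a link $L'$ from disjoint zero-framed parallels, taking for $L'_a$ a parallel of $L_{i_a}$. By \cite[Thm.~7]{M2}, we have $\ov\mu_{L'}(a_1\dots a_r)=\ov\mu_L(i_{a_1}\dots i_{a_r})$, with the same indeterminacy. If all Milnor invariants of $L$ of length at most $k$ vanish, the same is thus true of $L'$. Applying Theorems~\ref{thm:main} and~\ref{thm:first} to $L'$ and the sequence $12\dots(m+1)$ gives the formulas for $\ov\mu_L(I)$ of \cite[Thm.~1.3]{MY}. Theorem~\ref{thm:free} extends in the same way.
\end{remark}

\section{Example}

The example of \cite[Section~7]{MY} shows what separates Theorem~\ref{thm:free} from Theorem~\ref{thm:main}. Let $L_1\cup L_2$ and $L_3\cup L_4$ be positive Hopf links, split from each other, and let $I=1324$. For the fusion disk used there, $P_0(L_I)=2t^2-t^4=1-h^2$, and $P_0(L_J)=1$ for every other $J<I$.

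Solving \eqref{eq:intro} gives $\kappa_V=1$ for singletons, $\kappa_{12}=\kappa_{34}=t^{-2}-1$, and $\kappa_V=0$ in all other cases. In particular $\kappa_I=0$, in agreement with Theorem~\ref{thm:free}.

On the other hand, the pairs $12$ and $34$ cross in the order given by $I$. So $Y_{12}Y_{34}$ is absent from $F$ and has coefficient $-1$ in $\log F$. Here $k=1$ and $m=3$, and this cover violates \eqref{eq:count}. It accounts for the leading term of the alternating sum $\log(1-h^2)$, whose third derivative at $t=1$ is $-24$ and is not a multiple of $3!\,2^3$.

\end{document}
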